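\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Weighted estimates for Green operators]{A short proof of the weighted
Hardy space estimates for Dirichlet and Neumann Green operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bui and Duong on the second
derivatives of the Dirichlet and Neumann Green operators in bounded convex or
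semiconvex domains, convex domains above a Lipschitz graph, and half-spaces.
The weighted $L^p$, weak type $(1,1)$ and Hardy space estimates all follow from
one inequality between two maximal functions. It is proved by cutting the heat
semigroup representation of the solution at the time
$\operatorname{dist}(x,\partial\Om)^2$. The proof needs no atomic decomposition
adapted to the operator and no theory of singular integrals with nonsmooth
kernels. For $0<p\le1$ it allows all weights in $RH_{2/(2-p)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\Rn$ be a domain. We write $\G_D$ and $\G_N$ for the Green
operators $f\mapsto u$ of the problems
\[
\begin{cases}\Delta u=f&\text{in }\Om,\\ u=0&\text{on }\partial\Om,\end{cases}
\qquad\text{and}\qquad
\begin{cases}\Delta u=f&\text{in }\Om,\\ \partial_\nu u=0&\text{on }\partial\Om.\end{cases}
\]
For the Neumann problem in a bounded domain, the mean of $f$ is subtracted
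first. The following is known about $\nabla^2\G_D$ and $\nabla^2\G_N$.
\begin{enumerate}[(i)]
\item In bounded convex domains they are bounded on $L^2$ \cite{Ka,GI}. They
are also bounded on $L^p$ for $1<p<2$, but in general not for $p>2$
\cite{A2,AJ,Fr}.
\item Hardy space estimates in smooth domains go back to \cite{CKS}. For
$\frac n{n+1}<p\le1$, convex and semiconvex domains were treated in
\cite{MMY,DHMMY}, and weights were added in \cite{CCYY}.
\item Bui and Duong \cite{BD} obtained weighted estimates for all $0<p<2$, in
both bounded and unbounded domains.
\end{enumerate}
The proof in \cite{BD} has three substantial parts. The first is an atomic
decomposition of the weighted Hardy space of the operator, in the line of
\cite{SY,BDL}. The second is an exponentially weighted $L^2$ bound for the
Hessian of the heat kernel. The third is a weighted criterion for singular
integrals with nonsmooth kernels. Our purpose is to prove the same theorems
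without any of these.

Throughout, $L\ge0$ is the Dirichlet or Neumann realization of $-\Delta$ on
$L^2(\Om)$, $\G$ is its Green operator, and one of the following holds:
\begin{enumerate}[(I)]
\item $\Om$ is bounded, simply connected and semiconvex (Lipschitz, with a
uniform exterior ball condition), and $L$ is the Dirichlet Laplacian;
\item $\Om$ is bounded and convex, and $L$ is the Neumann Laplacian;
\item $\Om$ is a convex domain above a Lipschitz graph, with either boundary
condition.
\end{enumerate}
Put $d=\operatorname{diam}\Om$ and $\delta(x)=\operatorname{dist}(x,\partial\Om)$
for $x\in\Rn$. Fix a radial function $0\le\phi\in C_c^\infty(B(0,1))$ with
$\int\phi=1$, and let $\phi_s=s^{-n}\phi(\cdot/s)$. For $w\in A_\infty$, the
spaces $H^p_w(\Rn)$ and $h^p_w(\Rn)$ have the quasi-norms
$\|\sup_{s>0}|\phi_s*g|\|_{L^p_w}$ and $\|\sup_{0<s\le1}|\phi_s*g|\|_{L^p_w}$.
For $x\in\Om$ set
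\[
h^+_\Om(x)=\sup_{0<s<\delta(x)/2}|\phi_s*h(x)|,\qquad
f_L^+(x)=\sup_{0<t<d^2}|e^{-tL}f(x)|.
\]

\begin{defn}
Let $0<p\le1$ and $w\in A_\infty$.
\begin{enumerate}[(a)]
\item Miyachi's space $H^p_{Mi,w}(\Om)$ consists of the distributions $h$ on
$\Om$ for which $\|h_\Om^+\|_{L^p_w(\Om)}$ is finite.
\item $H^p_{L,w}(\Om)$ is the completion of
$\{f\in L^2(\Om):f_L^+\in L^p_w(\Om)\}$ under $\|f_L^+\|_{L^p_w(\Om)}$.
\item $H^p_{r,w}(\Om)$ consists of the restrictions to $\Om$ of elements of
$H^p_w(\Rn)$, with the quotient quasi-norm.
\item $H^p_{z,w}(\Om)$ consists of the elements supported in $\overline\Om$ of
$H^p_w(\Rn)$ if $d=\infty$, and of $h^p_w(\Rn)$ if $d<\infty$.
\end{enumerate}
\end{defn}

Bounds for $\nabla^2\G$ are proved for data in $L^2(\Om)$ and extend by density
(Remark \ref{rem-dense}). Write $r_0=p(n+1)/n$.

\begin{thm}\label{thm-main}
In each of the cases {\rm(I)--(III)} the following hold.
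\begin{enumerate}[{\rm(i)}]
\item $\nabla^2\G$ is bounded on $L^p_w(\Om)$ for $1<p<2$ and
$w\in A_p\cap RH_{(2/p)'}$. It is bounded from $L^1_w(\Om)$ to
$L^{1,\infty}_w(\Om)$ for $w\in A_1\cap RH_2$.
\item $\nabla^2\G$ is bounded from $H^p_{L,w}(\Om)$ to $H^p_{Mi,w}(\Om)$ for
$0<p\le1$ and $w\in RH_{(2/p)'}$.
\item If $\frac n{n+1}<p\le1$ and $w\in A_{r_0}\cap RH_{(2/p)'}$, then
$\nabla^2\G$ is bounded from $H^p_{z,w}(\Om)$ to $H^p_{r,w}(\Om)$. In the
Dirichlet case it is also bounded on $H^p_{r,w}(\Om)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-half}
Let $\Om=\Rn_+$, with either boundary condition.
\begin{enumerate}[{\rm(i)}]
\item $\nabla^2\G$ is bounded on $L^p_w(\Om)$ for $1<p<\infty$ and $w\in A_p$,
and from $L^1_w(\Om)$ to $L^{1,\infty}_w(\Om)$ for $w\in A_1$.
\item For $0<p\le1$ and $w\in A_\infty$, $\nabla^2\G$ is bounded from
$H^p_{L,w}(\Om)$ to $H^p_{Mi,w}(\Om)$, and from $H^p_{z,w}(\Om)$ to
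$H^p_{r,w}(\Om)$.
\item $\nabla^2\G_D$ is bounded on $H^p_{r,w}(\Om)$ for $\frac n{n+1}<p\le1$
and $w\in A_{r_0}$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) These statements contain Theorems 1.5, 1.7 and 1.9 of \cite{BD}. For
$p\le1$, the hypothesis there is $w\in A_r\cap RH_{(2/r)'}$ for some $1<r<2$,
which implies $w\in RH_2\subset RH_{(2/p)'}$.

(b) In those theorems $r_0$ is printed as $np/(n+1)$, which would leave no
admissible weights. We use the value given by Section 3 of \cite{BD}. The
Neumann conclusions on $H^p_{z,w}$ are printed with $\G_D$ in place of $\G_N$.
We prove both readings.

(c) In \cite{BD} the space $H^p_{L,w}$ has three equivalent definitions. Our
results hold for each of them (Remark \ref{rem-atoms}). We neither use nor
reprove their equivalence.
\end{rem}

Both theorems come from the following inequality. \emph{Throughout the paper
$q=2$, except that for $\Om=\Rn_+$ any $q\in[2,\infty)$ is allowed.}

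\begin{thm}\label{thm-key}
Let $0<p<q$ and $w\in RH_{(q/p)'}$. Then
\begin{equation}\label{key}
\|(\nabla^2\G f)^+_\Om\|_{L^p_w(\Om)}\le C\|f^+_L\|_{L^p_w(\Om)},
\qquad f\in L^2(\Om).
\end{equation}
The constant depends on $w$ only through its reverse H\"older constant.
\end{thm}

The left side of \eqref{key} looks only at the balls $B(x,\delta(x)/2)$. We
therefore cut $-\G f=\int_0^\infty e^{-tL}f\,dt$ at $t\sim\delta(x)^2$. Small
times produce a Euclidean singular integral. Large times involve only cubes
close to $\partial\Om$. These cubes form a sparse family, so their
contributions can be added without using any cancellation. The one substantial
tool we use that \cite{BD} does not is the classical multiplier theorem (E1)
below, which involves neither $\Om$ nor $L$.

Several of the devices are borrowed. Lemma \ref{lem-N} is the maximal function
argument of Fefferman--Stein and Peetre \cite{FS,Pe}; compare
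\cite[Section 2.1]{BD}. Localization by the wave equation comes from
\cite{CGT,Si}. Boundary $W^{2,p}$ bounds have been obtained by summing local
bounds over Whitney cubes in \cite{LLZ,KL}, for other domains and problems.
Changing the weight to reach the weak type is an idea from extrapolation theory
\cite{CMP,CN}. The embeddings in Section \ref{sec-emb} follow the usual
arguments of \cite{CKS,DHMMY,BD}.

Section 2 collects the background, two maximal function estimates and the
embeddings. Section 3 proves Theorem \ref{thm-key} and deduces the other two
theorems. The proof of Theorem \ref{thm-key} does not use Section
\ref{sec-emb}.

\medskip
\noindent\textbf{Notation.} Weight classes are those of $\Rn$, and
$q_w=\inf\{r:w\in A_r\}$. Functions on $\Om$ are extended by zero. We write
$\M$ for the Hardy--Littlewood maximal operator, $\ell(Q)$ for the side length
of a cube, and $x_B,r_B$ for the centre and radius of a ball. After a dilation
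we assume that $d=1$ or $d=\infty$.

\section{Weighted Hardy spaces and the heat semigroup}

We use the standard properties of weights \cite{ST}. The classes $A_r$ ($r>1$)
and $RH_\sigma$ are open in their indices, and
$A_\infty=\bigcup A_r=\bigcup RH_\sigma$, all with control of the constants.
For $w\in A_\infty$ and $\beta>nq_w$,
\begin{gather}
w(Q)\ls w(E)\quad\text{if }E\subset Q\text{ and }|E|\ge|Q|/2,\label{w1}\\
\int_{\Rn}\Big(1+\frac{|x-x_B|}{r_B}\Big)^{-\beta}w(x)\,dx\ls w(B).\label{w2}
\end{gather}
Since $\Om$ is Lipschitz, every cube with $\ell(Q)\le d$ satisfies
\begin{equation}\label{thin}
|\{x\in Q:\delta(x)<\rho\,\ell(Q)\}|\ls\rho|Q|,\qquad\rho>0.
\end{equation}

We need three known properties of $L$, all of which are also used in \cite{BD}.
\begin{enumerate}
\item[(A1)] $\|\nabla^2v\|_{L^2(\Om)}\ls\|Lv\|_{L^2(\Om)}$ for $v\in D(L)$. See
\cite[Theorem 4.8]{DHMMY} for (I) and (II), and \cite{A2,AJ} for (III).
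\item[(A2)] The heat kernel satisfies
$0\le p_t(x,y)\ls t^{-n/2}e^{-c|x-y|^2/t}$ for $0<t\le d^2$ \cite{Da}.
\item[(A3)] If $g\in L^2(\Om)$ vanishes on $B(x,s+t)\cap\Om$, then
$\cos(t\sqrt L)g$ vanishes on $B(x,s)\cap\Om$ \cite{Si}.
\end{enumerate}
By (A1), $T=-\nabla^2\G$ is the bounded operator on $L^2(\Om)$ with
$TLv=\nabla^2v$ for $v\in D(L)$ and $T=0$ on $\ker L$. This kernel consists of
the constants in case (II) and is trivial otherwise.

From the Euclidean theory we need the following multiplier theorem.
\begin{enumerate}
\item[(E1)] Let $0<p<\infty$ and $w\in A_\infty$. If $m\in C^\infty(\Rn)$ and
$|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ for all $\alpha$,
then $m(D)$ is bounded on $h^p_w(\Rn)$. The bound depends on $w$ only through
its $A_\infty$ constants.
\end{enumerate}
This is Mihlin's theorem for the Triebel--Lizorkin space $F^0_{p,2}(w)=h^p_w$;
see \cite{Bu2} and \cite[Theorem 2.25]{Ry}, or \cite[Section 7]{Ta} for $p\le1$.

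\subsection{Two maximal function estimates}

Fix $0<p<\infty$, $w\in A_\infty$ and $f\in L^2(\Om)$, and write
$F(t)=F(\cdot,t)=e^{-tL}f$. Choose $0<\theta<\min(1,p)$ with
$w\in A_{p/\theta}$, let $\lambda=(n+1)/\theta$, and define
\[
N(x)=\sup_{y\in\Om,\ 0<t\le d^2}
\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-\lambda}|F(y,t)|,\qquad x\in\Rn.
\]

\begin{lem}\label{lem-N}
We have $\|N\|_{L^p_w(\Rn)}\ls\|f_L^+\|_{L^p_w(\Om)}$.
\end{lem}

\begin{proof}
By (A2) and the identity $F(t)=e^{-tL/2}F(t/2)$,
\[
\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-\lambda}|F(y,t)|\ls
t^{-n/2}\int_\Om\Big(1+\frac{|x-z|}{\sqrt t}\Big)^{-\lambda}|F(z,t/2)|\,dz.
\]
The same bound holds with $f(z)$ in place of $F(z,t/2)$, so $N\ls\M f<\infty$
a.e. The integrand above is at most a constant times
$N(x)^{1-\theta}(1+|x-z|/\sqrt t)^{-n-1}f_L^+(z)^\theta$. Hence
$N\ls N^{1-\theta}\M((f_L^+)^\theta)$, and so $N^\theta\ls\M((f_L^+)^\theta)$
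a.e. Finally, $\M$ is bounded on $L^{p/\theta}_w$.
\end{proof}

Call $\psi\in C_c^\infty(B(x,s))$ a \emph{bump} on $B(x,s)$ if
$|\partial^\alpha\psi|\le C_\alpha s^{-n-|\alpha|}$ for all $\alpha$. Implicit
constants may depend on finitely many of the $C_\alpha$.

\begin{lem}\label{lem-bump}
Let $x\in\Om$ and $s\le\delta(x)$, and let $\psi$ be a bump on $B(x,s)$. Then
$|\langle F(t),\psi\rangle|\ls N(x)$ for $0\le t\le d^2$. In particular,
$|\langle f,\psi\rangle|\ls N(x)$.
\end{lem}

\begin{proof}
Let $g(t)=\langle F(t),\psi\rangle$. Since $\psi\in C_c^\infty(\Om)$, we have
$g^{(i)}(t)=\langle F(t),\Delta^i\psi\rangle$, and therefore
\[
|g^{(i)}(t)|\ls s^{-2i}(1+s/\sqrt t)^\lambda N(x),\qquad0<t\le d^2.
\]
This settles the case $t\ge s^2$. For $t<s^2$, take an integer $k>\lambda/2$.
Taylor's formula at the point $s^2$ gives
\[
|g(t)|\ls\sum_{i<k}s^{2i}|g^{(i)}(s^2)|
+\int_0^{s^2}\tau^{k-1}|g^{(k)}(\tau)|\,d\tau\ls N(x).\qedhere
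\]
\end{proof}

\subsection{Embeddings}\label{sec-emb}

Here $0<p\le1$ and $w\in A_\infty$. This subsection serves only to express
\eqref{key} in terms of the other Hardy spaces. An \emph{atom} on a ball $B$ is
a function $a$ supported in $B$, with $|a|\le w(B)^{-1/p}$ and with vanishing
moments up to order $\lfloor n(q_w/p-1)\rfloor$. We use the following known
results.
\begin{enumerate}
\item[(E2)] $H^p_w(\Rn)$ consists of the sums $\sum c_ia_i$ of atoms, and its
quasi-norm is equivalent to $\inf(\sum|c_i|^p)^{1/p}$. It is also equivalent to
the $L^p_w$ quasi-norm of the grand maximal function. The same holds for
$h^p_w(\Rn)$, with scales at most $1$ in the maximal function and no moment
conditions when $r_B\ge1$ \cite{ST,Bu1}.
\item[(E3)] $H^p_{Mi,w}(\Om)$ has the same atomic description \cite{Mi}. Its
atoms are the atoms with $4B\subset\Om$, together with those for which
$2B\subset\Om$, $4B$ meets $\partial\Om$, and no moment conditions are imposed.
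\item[(A4)] For every $\gamma<1$ and $0<t\le d^2$,
\[
|p_t(x,y)-p_t(x,y')|\ls t^{-n/2}(|y-y'|/\sqrt t)^\gamma.
\]
The Dirichlet kernel vanishes on $\partial\Om$.
\end{enumerate}
For bounded domains, (A4) is in \cite[Lemmas 2.7 and 2.8]{DHMMY}. In case (III)
one even has $|\nabla_yp_t|\ls t^{-(n+1)/2}$. For the Dirichlet kernel,
comparison with a supporting half-space gives
$p_t(x,y)\ls t^{-(n+1)/2}\delta(y)$, and the interior gradient estimate
applies. For the Neumann kernel, use (A2) and the bound
$\|\nabla e^{-tL}g\|_\infty\le t^{-1/2}\|g\|_\infty$ of \cite[Section 3]{WY},
which passes from the bounded convex domains $\Om\cap B(0,R)$ to $\Om$ as
$R\to\infty$.

\begin{prop}\label{prop-emb}
\begin{enumerate}[{\rm(a)}]
\item $H^p_{Mi,w}(\Om)$ embeds in $H^p_{r,w}(\Om)$.
\item Let $r_0>1$, $w\in A_{r_0}$ and $f\in L^2(\Om)$. Then
$\|f_L^+\|_{L^p_w(\Om)}\ls\|f\|_{H^p_{z,w}}$. In the Dirichlet case, also
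$\|f_L^+\|_{L^p_w(\Om)}\ls\|f\|_{H^p_{r,w}}$.
\item If $\Om=\Rn_+$, the first bound in {\rm(b)} holds for all $0<p\le1$ and
$w\in A_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $a$ be an atom of the second kind in (E3). There is a ball
$B'\subset CB\setminus\overline\Om$ with $r_{B'}\sim r_B$. Choose the
polynomial $P$ of degree at most $\lfloor n(q_w/p-1)\rfloor$ for which
$a-P\one_{B'}$ has the required vanishing moments. By scaling,
$\sup_{B'}|P|\ls\|a\|_\infty$. Thus $a$ is the restriction to $\Om$ of a
bounded multiple of an atom, and (E2) and (E3) give (a).

(b) Choose $\gamma\in(0,1)$ with $(n+\gamma)p>nq_w$. Fix $x\in\Om$ and
$t=s^2<d^2$. Extend $p_t(x,\cdot)$ to a function $\kappa\ge0$ on $\Rn$ as
follows. In the Dirichlet case, extend it by zero. In the Neumann case, let
$\kappa(y)=p_t(x,\pi y)e^{-|y-\pi y|^2/t}$, where $\pi$ is the nearest point
projection onto the convex set $\overline\Om$. Taking a geometric mean of (A2)
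and (A4), the latter with an exponent larger than $\gamma$, we get
\begin{equation}\label{kappa}
\kappa(y)+\sup_{0<|y-y'|\le s}
\frac{|\kappa(y)-\kappa(y')|}{(|y-y'|/s)^\gamma}
\ls s^{-n}\Big(1+\frac{|x-y|}s\Big)^{-n-1}.
\end{equation}
Mollifying $(\kappa-\eps)_+$ gives functions $\kappa_\eps\in C_c^\infty(\Rn)$
that satisfy \eqref{kappa} uniformly and tend to $\kappa$ in $L^2$. In the
Dirichlet case they are supported in $\Om$.

Let $g$ be the zero extension of $f$ or, in the Dirichlet case, any extension
in $H^p_w(\Rn)$. Then $\langle g,\kappa_\eps\rangle\to e^{-tL}f(x)$. Write
$g=\sum c_ia_i$ as in (E2). For an atom $a$ on $B$, \eqref{kappa} gives
\[
|\langle a,\kappa_\eps\rangle|\ls
w(B)^{-1/p}\big(1+|x-x_B|/r_B\big)^{-n-\gamma}.
\]
Here we use the size of $\kappa_\eps$ if $x\in2B$ or $s\le r_B$. Otherwise
$r_B<s<d$, so $\int a=0$, and we use the H\"older bound. The right side does
not depend on $\eps$ or $t$. Hence \eqref{w2} gives
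$\|f_L^+\|^p_{L^p_w(\Om)}\ls\sum|c_i|^p$.

(c) Let $h_t$ be the Gauss kernel and $\bar x=(x',-x_n)$. Let $\chi$ be smooth,
equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Then $p_t(x,\cdot)$
extends to
\[
\kappa(y)=h_t(x-y)\mp\chi(y_n/\sqrt t)\,h_t(\bar x-y).
\]
Where $\chi(y_n/\sqrt t)\ne0$ we have $|x-y|\le|\bar x-y|+2\sqrt t$. So the
functions $t^{n/2}\kappa(x+\sqrt t\,\cdot)$ form a bounded subset of
$\mathscr S(\Rn)$. Thus $f_L^+$ is dominated by the grand maximal function of
$f$, and (E2) applies.
\end{proof}

\begin{rem}\label{rem-atoms}
The nontangential and atomic quasi-norms of \cite{BD} both dominate
$\|f_L^+\|_{L^p_w}$. This is obvious for the first, and for the constant atom
of a bounded domain. Any other atom of \cite{BD} has the form $a=L^Mb$, where
$a$ and $b$ are supported in a ball $B$ and
$\|a\|_{L^u_w}+r_B^{-2M}\|b\|_{L^u_w}\ls w(B)^{1/u-1/p}$. Here $u>q_w$ and
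$(n+2M)p>nq_w$. On $2B$, use $a_L^+\ls\M a$ and H\"older's inequality. Off
$2B$, the Gaussian bound for $t^M\partial_t^Mp_t$, a standard consequence of
(A2), gives
\[
a_L^+(x)\ls|x-x_B|^{-n-2M}\|b\|_{L^1}\ls w(B)^{-1/p}(r_B/|x-x_B|)^{n+2M}.
\]
By \eqref{w2}, $\|a_L^+\|_{L^p_w}\ls1$.
\end{rem}

\begin{rem}\label{rem-dense}
Square integrable functions are dense in $H^p_{L,w}$ by definition and in
$H^p_{r,w}$ by (E2). Now let $g\in H^p_{z,w}$. If $d=1$, we may assume by a
partition of unity that $g$ has small support. Take $\zeta\in C_c^\infty$
supported in a cone pointing into $\Om$, with integral $1$ and many vanishing
higher moments. By (E2), convolution with $\zeta_\eps$ is uniformly bounded.
Testing on atoms shows that it tends strongly to the identity as $\eps\to0$
and, on $H^p_w$, to zero as $\eps\to\infty$. If $d=1$, the functions
$g_\eps=\zeta_\eps*g\in C_c^\infty(\Om)$ therefore approximate $g$. If
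$d=\infty$, then $g$ is the limit of
$\sum_Q(\zeta_\eps-\zeta_{1/\eps})*(\one_Qg_\eps)$, the sum being over dyadic
unit cubes. For fixed $\eps$ we have $\sum_Qw(Q)\sup_Q|g_\eps|^p<\infty$, so
this is a convergent sum of multiples of atoms supported in $\overline\Om$.
\end{rem}

\section{Weighted estimates for the Dirichlet and Neumann problems}

The two boundary conditions are treated together. In Sections \ref{sec-bdry}
and \ref{sec-int}, $p$, $w$ and $f$ are as in Theorem \ref{thm-key}.

\subsection{Estimates near the boundary}\label{sec-bdry}

We first localize (A1).

\begin{lem}\label{lem-local}
If $B$ is a ball of radius $s$ centred in $\Om$ and $v\in D(L)$, then
\[
\Big(s^{-n}\int_{B\cap\Om}|\nabla^2v|^q\Big)^{1/q}\ls
\big\|s^{-2}|v|+|Lv|\big\|_{L^\infty(2B\cap\Om)}.
\]
\end{lem}

\begin{proof}
For $\Om=\Rn_+$, reflect $v$ oddly or evenly and apply the interior $W^{2,q}$
estimate. In the other cases $q=2$. Set
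\[
\Phi(\xi)=2\int_0^1(1-\tau)\cos(\tau\xi)\,d\tau,\qquad
\Psi(\xi)=\frac13\int_0^1(1-\tau)^3\cos(\tau\xi)\,d\tau.
\]
Integration by parts gives $\xi^2\Phi=2-2\cos\xi$ and $\xi^2\Psi=1-\Phi$. Both
are bounded, so
\[
\tilde v=\Phi(s\sqrt L)(\one_{2B}v)+s^2\Psi(s\sqrt L)(\one_{2B}Lv)
\]
belongs to $D(L)$, and
$\|L\tilde v\|_{L^2}\ls s^{-2}\|\one_{2B}v\|_{L^2}+\|\one_{2B}Lv\|_{L^2}$.
Without the factors $\one_{2B}$ the formula would give $v$. By (A3), it follows
that $\tilde v=v$ on $B\cap\Om$. Now apply (A1) to $\tilde v$.
\end{proof}

Below, $k$ ranges over the integers with $2^k\le d$. For $2^k<d$ put
\[
v_k=\int_{4^k}^{4^{k+1}}F(t)\,dt,\qquad H_k=\nabla^2v_k,
\]
so that $Lv_k=F(4^k)-F(4^{k+1})$. If $d=1$, also put $H_0=TF(1)$. If
$d=\infty$, then $F(t)\to0$ in $L^2$ as $t\to\infty$. In both cases,
telescoping gives
\begin{equation}\label{split}
Tf=\nabla^2\int_0^{4^j}F(t)\,dt+\sum_{k\ge j}H_k
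\quad\text{in }L^2(\Om),\qquad 2^j\le d.
\end{equation}
Let $Q$ be a cube of side $2^k$ that meets $\Om$. By the definition of $N$, we
have $4^{-k}|v_k|+|Lv_k|\ls\inf_QN$ on $CQ\cap\Om$ for any fixed $C$. Lemma
\ref{lem-local} then gives
\begin{equation}\label{Hk}
\Big(\frac1{|Q|}\int_{3Q\cap\Om}|H_k|^q\Big)^{1/q}\ls\inf_QN.
\end{equation}
When $d=1$ and $k=0$, \eqref{Hk} follows instead from the $L^2$ bound for $T$
and $\|F(1)\|_{L^\infty(\Om)}\ls\inf_QN$.

Let $\Lambda_j=\{x\in\Om:2^j\le\delta(x)<2^{j+1}\}$, and define
\[
A(x)=\sum_{k\ge j}a_k(x)\quad\text{for }x\in\Lambda_j,\qquad\text{where}\quad
a_k(x)=\fint_{B(x,\delta(x)/2)}|H_k|.
\]

\begin{lem}\label{lem-A}
We have $\|A\|_{L^p_w(\Om)}\ls\|N\|_{L^p_w(\Rn)}$.
\end{lem}

\begin{proof}
Choose $\sigma>(q/p)'$ with $w\in RH_\sigma$, and define $\eps>0$ by
$p/q+2\eps+1/\sigma=1$. Summing a geometric series, we have on $\Lambda_j$
\[
A^p\ls\sup_{k\ge j}\,(2^k/\delta)^\eps a_k^p\le\sum_{k\ge j}(2^k/\delta)^\eps a_k^p.
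\]
Let $\mathcal Q$ be the family of dyadic cubes with $\ell(Q)\le d$ that contain
a point of $\Om$ where $\delta<2\ell(Q)$. For such a cube, of side $2^k$, put
$b_Q=\M(\one_{3Q}H_k)$. If $x\in\Lambda_j$ and $k\ge j$, the dyadic cube
$Q\ni x$ of side $2^k$ belongs to $\mathcal Q$, and $a_k(x)\ls b_Q(x)$.
Therefore, by H\"older's inequality,
\begin{align*}
\int_\Om A^pw&\ls\sum_{Q\in\mathcal Q}\int_Q b_Q^p
\Big(\frac{\ell(Q)}\delta\Big)^\eps w\\
&\le\sum_{Q\in\mathcal Q}|Q|\Big(\fint_Qb_Q^q\Big)^{p/q}
\Big(\fint_Q\Big(\frac{\ell(Q)}\delta\Big)^{1/2}\Big)^{2\eps}
\Big(\fint_Qw^\sigma\Big)^{1/\sigma}\\
&\ls\sum_{Q\in\mathcal Q}w(Q)\inf_QN^p.
\end{align*}
In the last step we used \eqref{Hk} and the $L^q$ bound for $\M$ for the first
average, \eqref{thin} for the second, and $w\in RH_\sigma$ for the third.

By \eqref{thin}, there is $\rho>0$ such that
$E_Q=\{x\in Q:\delta(x)\ge\rho\ell(Q)\}$ has measure at least $|Q|/2$. For
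$Q\in\mathcal Q$ we have $\delta\sim\ell(Q)$ on $E_Q$, so these sets have
bounded overlap. By \eqref{w1}, the last sum is at most
$C\sum_Q\int_{E_Q}N^pw\ls\int_{\Rn}N^pw$.
\end{proof}

\subsection{Estimates in the interior}\label{sec-int}

Let $E$ be the fundamental solution of $-\Delta$ and put $K=E-\phi*E$. Since
$\phi$ is radial, the mean value property shows that $K$ is supported in the
closed unit ball. Hence $\widehat K=(1-\widehat\phi)/|\xi|^2$ is smooth, and
the entries of $m(\xi)=-(\xi\otimes\xi)\widehat K(\xi)$ satisfy the hypothesis
of (E1). For $\ell>0$ let
\[
S_\ell g=m(\ell D)g=\ell^2\nabla^2(K_\ell*g),\qquad K_\ell=\ell^{-n}K(\cdot/\ell).
\]
The weights $w(\ell\,\cdot)$ all have the same $A_\infty$ constants. So (E1)
gives, uniformly in $\ell$,
\begin{equation}\label{CZ}
\Big\|\sup_{s\le\ell}|\phi_s*S_\ell g|\Big\|_{L^p_w(\Rn)}\ls
\Big\|\sup_{s\le\ell}|\phi_s*g|\Big\|_{L^p_w(\Rn)}.
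\end{equation}
For $v\in D(L)$ we have $v=\phi_\ell*v+\ell^2K_\ell*Lv$ at the points of $\Om$
where $\delta>\ell$. Consequently
\begin{equation}\label{param}
Tf=\phi_\ell*Tf+S_\ell f\qquad\text{on }\{x\in\Om:\delta(x)>\ell\}.
\end{equation}
Indeed, this holds for $f=Lv$ by differentiation. In case (II), both sides
vanish for constant $f$. The general case follows by continuity in $L^2$.

\begin{proof}[Proof of Theorem \ref{thm-key}]
Let $x\in\Lambda_j$ and let $\psi$ be a bump on $B(x,\delta(x)/2)$. The entries
of $4^j\nabla^2\psi$ are also bumps. By \eqref{split} and Lemma \ref{lem-bump},
\begin{equation}\label{coarse}
|\langle Tf,\psi\rangle|\le\int_0^{4^j}|\langle F(t),\nabla^2\psi\rangle|\,dt
+\sum_{k\ge j}|\langle H_k,\psi\rangle|\ls N(x)+A(x).
\end{equation}
Put $\ell=2^{j-3}$, so that $8\ell\le\delta(x)<16\ell$. Let $\eta_j$ be the
convolution of $\phi_\ell$ with the indicator function of
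$\{y\in\Om:5\ell<\delta(y)<19\ell\}$. Then $\eta_j=1$ on $B(x,2\ell)$.

If $\ell<s<\delta(x)/2$, then $\phi_s(x-\cdot)$ is a bump on
$B(x,\delta(x)/2)$, and \eqref{coarse} bounds $\phi_s*Tf(x)$. If $s\le\ell$,
then \eqref{param} and the support of $K$ give
\[
\phi_s*Tf(x)=(\phi_s*\phi_\ell)*Tf(x)+\phi_s*S_\ell(\eta_jf)(x).
\]
Here $(\phi_s*\phi_\ell)(x-\cdot)$ is again a bump on $B(x,\delta(x)/2)$. Thus
\begin{equation}\label{pointwise}
(Tf)^+_\Om\ls N+A+R_j\quad\text{on }\Lambda_j,\qquad
R_j=\sup_{s\le\ell}|\phi_s*S_\ell(\eta_jf)|.
\end{equation}
For $s\le\ell$, the function $\phi_s*(\eta_jf)$ vanishes outside
$\Lambda_j^*=\{y\in\Om:3\ell\le\delta(y)\le21\ell\}$. For $y\in\Lambda_j^*$,
the function $\eta_j\phi_s(y-\cdot)$ is a bump on $B(y,s)$, so
$|\phi_s*(\eta_jf)(y)|\ls N(y)$ by Lemma \ref{lem-bump}. The layers
$\Lambda_j^*$ have bounded overlap, so \eqref{CZ} yields
\[
\sum_j\int_{\Lambda_j}R_j^pw\ls\sum_j\int_{\Lambda_j^*}N^pw\ls\int_\Om N^pw.
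\]
Together with \eqref{pointwise} and Lemmas \ref{lem-A} and \ref{lem-N}, this
proves \eqref{key}. Every constant that depends on $w$ is controlled by its
$RH_{(q/p)'}$ constant.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-half}}

For Theorem \ref{thm-main} take $q=2$. For Theorem \ref{thm-half}, given $p$
and $w\in A_\infty$, take $q>p$ so large that $w\in RH_{(q/p)'}$.

\smallskip
\noindent\emph{Hardy spaces.} The bound from $H^p_{L,w}$ to $H^p_{Mi,w}$ is
\eqref{key}. Combining it with Proposition \ref{prop-emb} gives all the
assertions about $H^p_{z,w}$ and $H^p_{r,w}$.

\smallskip
\noindent\emph{Strong type.} We have $|Tf|\le(Tf)^+_\Om$ a.e., and
$f_L^+\ls\M f$ by (A2). So \eqref{key} gives
\begin{equation}\label{CF}
\int_\Om|Tf|^pv\ls\int_\Om(\M f)^pv,\qquad v\in RH_{(q/p)'}.
\end{equation}
For $p>1$ and $v=w\in A_p$, the right side is at most $C\|f\|^p_{L^p_w}$.

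\smallskip
\noindent\emph{Weak type.} Let $w\in A_1$, and in Theorem \ref{thm-main} also
$w\in RH_2$. Choose $p\in(1,q)$ such that $w\in RH_\sigma$ with
$\sigma=(q/p)'$. When $q=2$, this is possible because $RH_2$ is open. For
$\alpha>0$ put
\[
W=\max(\alpha,\M f),\qquad v=wW^{-p}.
\]
By the theorem of Coifman and Rochberg \cite{CR}, $W^{1/2}\in A_1$ with a
constant depending only on $n$. Given a cube $Q$, let
$\mu=\operatorname{ess\,inf}_QW$. By Chebyshev's inequality, $W\ls\mu$ on at
least half of $Q$. Hence, by \eqref{w1},
\[
\Big(\fint_Qv^\sigma\Big)^{1/\sigma}\le
\mu^{-p}\Big(\fint_Qw^\sigma\Big)^{1/\sigma}\ls\mu^{-p}\fint_Qw\ls\fint_Qv.
\]
So $v\in RH_\sigma$, uniformly in $f$ and $\alpha$. Since $v=\alpha^{-p}w$
where $\M f\le\alpha$, \eqref{CF} gives
\begin{align*}
w\{|Tf|>\alpha\}&\le w\{\M f>\alpha\}+\int_\Om|Tf|^pv
\ls\int_{\Rn}\min(1,\M f/\alpha)^pw\\
&=p\int_0^1\tau^{p-1}w\{\M f>\alpha\tau\}\,d\tau
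\ls\alpha^{-1}\|f\|_{L^1_w}.
\end{align*}
The last step uses $p>1$ and the weak type $(1,1)$ of $\M$ for $w\in A_1$. \qed

\end{document}
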